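\documentclass[12pt]{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\renewcommand{\d}{\partial}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Opetopic complexes and towers of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Steiner's theorem that opetopes are equivalent to
reduced opetopic directed complexes. Every tower of trees has a chain complex,
and the condition defining a constellation says exactly that the boundary of a
basis element has a single positive term. Conversely, an opetopic directed
complex can be unfolded into a tower of labelled trees, and a brief induction
shows that no label is used twice. Neither $\omega$-categories nor the general
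theory of loop-free complexes is needed.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

Opetopes are the shapes of the cells in the higher categories of Baez and
Dolan~\cite{BD}. In the version due to Leinster \cite{Lei},~7, they have been
described as sequences of trees by Kock, Joyal, Batanin and
Mascari~\cite{KJBM}, and Steiner has shown that these sequences are equivalent
to certain chain complexes with bases (\cite{S12}, Theorem~2.7). In this paper
we prove Steiner's theorem by a shorter route.

The original proof rests on a theorem about the $\omega$-category of an
arbitrary loop-free unital complex: certain chains attached to its cells have
no repeated terms (\cite{S12}, Theorem~4.1). That theorem is proved by an
induction over all cells, in which each cell is cut into intermediate ones;
for related results see Forest~\cite{F} and Campbell \cite{C},~2. Trees are
then extracted from the chains, and separate arguments are used to get the
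constellation condition from a complex and the equation $\d\d=0$ from a
sequence of trees. Sequences of trees have also been compared with posets of
faces and similar structures, by Zawadowski~\cite{Z} and Hadzihasanovic
\cite{H},~9.4 for positive opetopes and by Leclerc~\cite{Lec} in general, and
there is a further axiomatisation due to Uemura~\cite{U}. These works use
different axioms, and we know of no other proof of the theorem in~\cite{S12}.

We make two changes. First, we attach a chain complex to every tower of trees,
whether or not it satisfies the constellation condition. The equation $\d\d=0$
is then automatic, and the constellation condition becomes a restatement of
one of the algebraic axioms, so that it never has to be verified. Second, when
building trees from a complex, we allow repeated terms and give each
occurrence its own edge. Repetitions are easy to exclude afterwards, because
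two edges with the same label would have to lie on a common path. This takes
the place of the theorem on arbitrary loop-free complexes, which we neither
use nor reprove.

The definitions and the correspondence itself are Steiner's. So are the
description of the boundary in Proposition~\ref{P4.1}(1), the observation that
an edge has the same boundary as the sum of the input edges leading to it, and
the chain~\eqref{E5.1}; we also reprove the parts of his Propositions 2.8
and~3.9 that we need. The idea of representing a cell by a labelled shape is
familiar from the theory of polygraphs; see Henry~\cite{He} and
Ho~Thanh~\cite{HT}. No result from these sources is assumed.

Sections \ref{S2} and~\ref{S3} contain the two definitions to be compared. In
Section~\ref{S4} we construct the complex of a tower and translate the
conditions on one side into those on the other. In Section~\ref{S5} we show
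that every opetopic directed complex comes from a tower, and we deduce the
theorem.

\section{The algebraic form of opetopes} \label{S2}

This section sets out the algebraic side of the theorem, following \cite{S04}
and \cite{S12},~2.

\begin{definition} \label{D2.1}
A \emph{free augmented directed complex}~$K$ consists of free abelian groups
$K_0,K_1,\ldots$, each with a chosen basis, and homomorphisms
$\d\colon K_{q+1}\to K_q$ and $\e\colon K_0\to\mathbb{Z}$ such that $\d\d=0$
and $\e\d=0$.
\end{definition}

The \emph{terms} of a chain are the basis elements with non-zero coefficients.
Separating the positive coefficients of $\d c$ from the negative ones gives
$\d c=\d^+c-\d^-c$, where $\d^+c$ and $\d^-c$ have nonnegative coefficients
and no common term; both are taken to be zero if $c$~has dimension zero. Since
$\d\d^-c=\d\d^+c$, a composite of the operators~$\d^\pm$ depends only on its
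length and its leftmost sign. In particular, for $r>0$,
\begin{equation} \label{E2.1}
\d^-(\d^+)^{r-1}=(\d^-)^r,\qquad \d^+(\d^-)^{r-1}=(\d^+)^r.
\end{equation}

\begin{definition} \label{D2.2}
Let $K$ be a free augmented directed complex.

(1) It is \emph{unital} if $(\d^-)^qa$ and $(\d^+)^qa$ have augmentation~$1$
whenever $a$~is a $q$-dimensional basis element.

(2) It is \emph{loop-free} if there is a partial order on the basis in which
every term of $(\d^-)^ra$ precedes every term of $(\d^+)^ra$, for all basis
elements~$a$ and all $r>0$.

(3) It is \emph{atomic} of dimension~$n$ if there is just one basis element of
dimension at least~$n$, this element has dimension~$n$, and every other basis
element is a term in the boundary of some basis element.

(4) It is \emph{many-to-one} if $\d^+a$ is a basis element for every basis
element~$a$ of positive dimension.
\end{definition}

\begin{definition} \label{D2.3}
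An \emph{opetopic directed complex} is a complex with the four properties of
Definition~\ref{D2.2}, in which some basis elements are declared to be
\emph{thin} in such a way that the following conditions hold.

(1) No zero-dimensional basis element is thin.

(2) No thin element has the form $\d^+b$ with $b$ a basis element.

(3) For each thin element~$a$, the chain $\d^-a$ is a basis element and is not
thin.

The complex is \emph{reduced} if each thin element has the form $\d^-b$ with
$b$ a basis element.
\end{definition}

Isomorphisms of complexes are required to preserve the boundary, the
augmentation, the basis and, where relevant, the set of thin elements. Our aim
is to prove the following result, in which opetopes are as in
Definition~\ref{D3.3}; a more precise statement is given in
Theorem~\ref{T5.3}.

\begin{theorem}[Steiner] \label{T2.4}
There is an equivalence between opetopes and reduced opetopic directed
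complexes.
\end{theorem}

\begin{example} \label{X2.5}
There is a reduced opetopic directed complex of dimension~$3$ with
zero-dimensional basis elements $p_0,p_1,p_2$, with a single thin element~$u$,
and with the following boundaries:
\begin{gather*}
\d a=p_1-p_0,\quad \d u=\d c=p_2-p_1,\quad \d d=p_2-p_0,\\
\d\alpha=c-u,\quad \d\beta=d-a-c,\quad \d\gamma=d-a-u,\\
\d g=\gamma-\alpha-\beta.
\end{gather*}
\end{example}

\section{The combinatorial form of opetopes} \label{S3}

We use the definition of opetopes for which the theorem is stated
in~\cite{S12}. It is the definition of~\cite{KJBM} expressed in the language
of networks; the dictionary between the two, which plays no part here, is in
\cite{S12},~3.

\begin{definition} \label{D3.1}
A \emph{network} has finitely many \emph{edges} and \emph{vertices}, and each
edge has at most one \emph{source} vertex and at most one \emph{target}
vertex. An edge without a source is an \emph{input edge}, and an edge without
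a target is an \emph{output edge}. An \emph{exit} of a set of vertices~$S$ is
an edge with a source in~$S$ but no target in~$S$; an \emph{entrance} of~$S$
is an edge with a target in~$S$ but no source in~$S$.

A \emph{path} of length $k\geq 0$ from~$e_0$ to~$e_k$ is a list
$e_0,v_1,e_1,\ldots,v_k,e_k$ in which the edge~$e_{i-1}$ has target~$v_i$ and
the edge~$e_i$ has source~$v_i$. A network is \emph{acyclic} if no path of
positive length returns to its first edge. It is \emph{linear} if, in
addition, some path contains all the edges and vertices.
\end{definition}

Given an edge~$e$, we write $I_e$ for the set of input edges from which there
is a path to~$e$.

\begin{definition} \label{D3.2}
An $n$-dimensional \emph{sequence} consists of acyclic networks
$N_0,\ldots,N_n$, each with exactly one output edge, together with bijections
between the vertices of~$N_q$ and the input edges of~$N_{q+1}$ for
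$0\leq q<n$. It is required that $N_0$~be linear and that $N_n$~have one edge
and no vertices.

We treat the bijections as identifications. Thus, if $e$~is an edge
of~$N_{q+1}$, then $I_e$~is a set of vertices of~$N_q$. The sequence satisfies
the \emph{constellation condition} if each of these sets has exactly one exit.
\end{definition}

\begin{definition} \label{D3.3}
An \emph{opetopic sequence} is a sequence satisfying the constellation
condition, in which some edges are declared to be \emph{thin} in such a way
that the following conditions hold. (A vertex is called thin if it is thin as
an edge of the next network.)

(1) No edge of~$N_0$ is thin.

(2) No thin edge has a source.

(3) Each thin vertex is the target of exactly one edge, which is not thin.

An \emph{opetope} is an opetopic sequence in which each thin edge has a target
and is the only edge with that target.
\end{definition}

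These definitions collect together Definitions 3.1--3.7 of~\cite{S12}. An
isomorphism of sequences is a family of isomorphisms of networks which
respects the identifications and, where relevant, the thin edges.

\begin{example} \label{X3.4}
The complex of Example~\ref{X2.5} corresponds to the following opetope. The
network~$N_0$ is the path $p_0,a,p_1,u,p_2$. In~$N_1$ the vertex~$\alpha$
takes the thin edge~$u$ to~$c$, and the vertex~$\beta$ takes $a$~and~$c$
to~$d$. In~$N_2$ the vertex~$g$ takes $\alpha$~and~$\beta$ to~$\gamma$, and
$N_3$~is the edge~$g$.
\end{example}

It is convenient to work with a weaker notion.

\begin{definition} \label{D3.5}
A \emph{tree} is an acyclic network with exactly one output edge in which each
vertex~$v$ is the source of exactly one edge, denoted~$v^+$. A \emph{tower} is
a sequence whose networks are trees.
\end{definition}

Every opetopic sequence is a tower. Indeed, if $v$~is a vertex of~$N_q$,
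regarded as an input edge of~$N_{q+1}$, then $I_v=\{v\}$, and by acyclicity
the exits of this set are all the edges with source~$v$.

In a tree, a path can be continued in at most one way. Each edge~$e$ is
therefore the start of a unique maximal path, and this path ends at the output
edge. We write $e\leq f$ if $f$~lies on it; this is a partial order on the
edges. Working backwards from the output edge, one sees that a tree is linear
if and only if each vertex is the target of exactly one edge.

\section{Chain complexes associated to towers} \label{S4}

Let $N$ be an $n$-dimensional tower. Let $C_q$ be the free abelian group with
the edges of~$N_q$ as basis, and let $C_q=0$ for $q>n$. For a vertex~$v$ let
$v^-$ be the sum of the edges with target~$v$. For vertices~$v$ and edges~$e$
we put
$$\delta v=v^+-v^-,\qquad \lambda e=\sum_{i\in I_e}i,$$
and we extend $\delta$~and~$\lambda$ linearly. Since the input edges
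of~$N_{q+1}$ are the vertices of~$N_q$, we can define
$$\d=\delta\lambda\colon C_{q+1}\to C_q.$$
We also put $\e e=1$ for each edge~$e$ of~$N_0$, and we denote the resulting
structure by $C(N)$. For a vertex~$v$ we have $\lambda v=v$, and $v^+$~is not
a term of~$v^-$ by acyclicity; hence
\begin{equation} \label{E4.1}
\d^+v=v^+,\qquad \d^-v=v^-.
\end{equation}

\begin{proposition} \label{P4.1}
For every tower~$N$, the structure $C(N)$ is a free augmented directed complex
with the following properties.

\textup{(1)} If $e$~is a basis element of positive dimension, then $\d^+e$ is
the sum of the exits of~$I_e$ and $\d^-e$ is the sum of its entrances.

\textup{(2)} The group~$C_q$ is generated by the input edges of~$N_q$ and the
boundaries of the vertices of~$N_q$.
\end{proposition}

\begin{proof}
The maximal path from an input edge contains~$v^+$ if and only if it contains
an edge with target~$v$, and it contains at most one such edge. Hence
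$\lambda v^+=\lambda v^-$. This says that $\lambda\delta=0$, so
$\d\d=\delta\lambda\delta\lambda=0$. We have $\e\d=0$ because $N_0$~is linear.

(1) In the sum $\d e=\sum_{v\in I_e}(v^+-v^-)$, the edges with both source and
target in~$I_e$ cancel.

(2) An edge which is not an input edge has the form $v^+=\d v+v^-$, and the
terms of~$v^-$ precede~$v^+$. The result follows by induction on the partial
order.
\end{proof}

The remaining results of this section translate properties of~$N$ into
properties of $C(N)$.

\begin{proposition} \label{P4.2}
A tower~$N$ satisfies the constellation condition if and only if $C(N)$ is
many-to-one. In that case $C(N)$ is also unital, loop-free and atomic.
\end{proposition}

\begin{proof}
The first assertion is immediate from Proposition~\ref{P4.1}(1). Suppose that
the two conditions hold. Let $a$ be a $q$-dimensional basis element and let
$0<r\leq q$. Then $b=(\d^+)^{r-1}a$ is a basis element, and \eqref{E2.1} gives
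$$(\d^-)^ra=\d^-b,\qquad (\d^+)^ra=\d^+b.$$
For $r=q$ we have $\e\d^-b=\e\d^+b=1$. Zero-dimensional basis elements also
have augmentation~$1$, so $C(N)$ is unital.

The maximal path from an entrance of~$I_b$ passes through a vertex of~$I_b$
and ends at an edge with no target, so it contains the unique exit of~$I_b$.
Thus the terms of $\d^-b$ precede $\d^+b$, and the partial orders of the trees
make $C(N)$ loop-free.

Finally, $N_n$~has one edge. For $q<n$, an edge of~$N_q$ with a target~$v$ is
a term of $\d v$. If $e$~is the output edge of~$N_{q+1}$, then $I_e$~contains
every vertex of~$N_q$, so its exit $\d^+e$ is the output edge of~$N_q$.
Therefore $C(N)$ is atomic.
\end{proof}

\begin{proposition} \label{P4.3}
Let $N$ and~$N'$ be towers satisfying the constellation condition. An edge
of~$N$ has a source if and only if it has the form $\d^+b$ for a basis
element~$b$. Every isomorphism $C(N)\to C(N')$ is induced by a unique
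isomorphism $N\to N'$.
\end{proposition}

\begin{proof}
An edge with source~$v$ is $\d^+v$. Conversely $\d^+b$, being an exit, has a
source. An isomorphism of complexes is therefore a bijection on edges which
restricts to the input edges, and hence to the vertices. It preserves sources
and targets by~\eqref{E4.1}.
\end{proof}

\begin{proposition} \label{P4.4}
Let $N$ be a tower satisfying the constellation condition, with some edges
declared to be thin. Then $N$~is an opetopic sequence if and only if $C(N)$,
with the same thin elements, is an opetopic directed complex. In that case
$N$~is an opetope if and only if $C(N)$ is reduced.
\end{proposition}

\begin{proof}
By Proposition~\ref{P4.2}, we need only compare the numbered conditions in
Definitions \ref{D2.3} and~\ref{D3.3}. The conditions~(1) are identical, and
the conditions~(2) agree by Proposition~\ref{P4.3}. When these hold, the thin
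elements are vertices, so the conditions~(3) agree by~\eqref{E4.1}.

If $N$~is an opetope, then a thin edge with target~$v$ is equal to $\d^-v$, so
$C(N)$ is reduced. Conversely, suppose that a thin edge~$e$ is equal to
$\d^-b$ for some basis element~$b$. Then $e$~is the only entrance of~$I_b$; in
particular it has a target $v\in I_b$. Let $f$ be any edge with target~$v$,
and choose~$f'$ minimal among the edges $f'\leq f$ with a target in~$I_b$.
Every vertex~$w$ is the target of some edge, because $\d^-w\neq 0$ by
unitality, so $f'$~cannot have a source in~$I_b$. Therefore $f'=e$, and
$e\leq f$. If $e\neq f$ then $v^+\leq f<v^+$, which is impossible. Hence
$e$~is the only edge with target~$v$.
\end{proof}

\section{Towers associated to opetopic directed complexes} \label{S5}

It remains to show that every opetopic directed complex comes from a tower.
Let $K$ be a unital loop-free many-to-one complex which is atomic of
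dimension~$n$, let $g$ be its $n$-dimensional basis element, and fix a partial
order on the basis as in Definition~\ref{D2.2}(2). We begin by unfolding~$K$,
without asking whether its chains have repeated terms.

\begin{proposition} \label{P5.1}
There are an $n$-dimensional tower~$N$ and homomorphisms
$\phi\colon C_q\to K_q$, taking each edge~$e$ to a basis element~$\phi e$
called its \emph{label}, such that the edge of~$N_n$ has label~$g$ and
$$\phi(v^+)=\d^+\phi v,\qquad \phi(v^-)=\d^-\phi v$$
for every vertex~$v$. The labels increase strictly along every path.
\end{proposition}

\begin{proof}
For $0\leq q\leq n$ let
$$x_q=(\d^-)^{n-q}g,\qquad t_q=(\d^+)^{n-q}g,$$
and let $x_{n+1}=0$. Each~$t_q$ is a basis element, and
$\d x_{q+1}=t_q-x_q$ by~\eqref{E2.1}. Write
$x_q=\sum_{i\in X_q}\phi i$, where the~$X_q$ are disjoint finite index sets
and the~$\phi i$ are basis elements, not necessarily distinct. The formula for
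$\d x_{q+1}$ then reads
\begin{equation} \label{E5.1}
\sum_{i\in X_q}\phi i+\sum_{v\in X_{q+1}}\d^+\phi v
=t_q+\sum_{v\in X_{q+1}}\d^-\phi v.
\end{equation}

Let $N_q$ have vertex set~$X_{q+1}$, and give it one edge for each summand on
the left of~\eqref{E5.1}: an input edge~$i$ with label~$\phi i$ for each
$i\in X_q$, and an edge~$v^+$ with source~$v$ and label $\d^+\phi v$ for each
$v\in X_{q+1}$. The right side is a sum of the same basis elements with the
same multiplicities. We can therefore leave one edge labelled~$t_q$ without a
target, and assign targets to all the others so that the labels of the edges
with target~$v$ add up to $\d^-\phi v$. Any such assignment will do.

If $e$~has target~$v$, then $\phi e$ is a term of $\d^-\phi v$, so it strictly
precedes $\d^+\phi v=\phi(v^+)$. Labels therefore increase strictly along
paths, so $N_q$~is acyclic and hence a tree. The tree~$N_n$ is a single edge
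labelled~$g$. By unitality, $\d^-\phi v$ is a single basis element for each
vertex~$v$ of~$N_0$, so $N_0$~is linear. Thus $N$~is a tower.
\end{proof}

\begin{proposition} \label{P5.2}
The labelling $\phi\colon C(N)\to K$ is an isomorphism.
\end{proposition}

\begin{proof}
For a vertex~$v$ we have $\phi\d v=\d\phi v$ by construction, and consequently
$$\d\phi(\d v)=\d\d\phi v=0=\phi\d(\d v).$$
By Proposition~\ref{P4.1}(2), the vertices and their boundaries generate the
chain groups of positive dimension, so $\phi$~is a chain map. It preserves the
augmentation because $K$~is unital.

The image of~$\phi$ is a subcomplex spanned by basis elements, so it contains
all the terms in the boundaries of these elements. It also contains~$g$. Since
$K$~is atomic, downward induction on dimension shows that $\phi$~is
surjective.

To prove injectivity, we show by induction on~$q$ that edges $e,e'$ of~$N_q$
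with the same label are equal. Since labels increase strictly along paths, it
is enough to find a path containing both edges. For $q=0$ there is one by
linearity. For $q>0$ we have $\phi\d e=\d\phi e=\phi\d e'$, so
$$\d e=\d e'$$
by the inductive hypothesis. This chain has a positive coefficient, because
its image $\d\phi e$ has one. By Proposition~\ref{P4.1}(1), some edge
of~$N_{q-1}$ is then an exit of both $I_e$ and~$I_{e'}$. Its source is an
input edge of~$N_q$ belonging to $I_e\cap I_{e'}$, and the maximal path from
this input edge contains both $e$~and~$e'$.
\end{proof}

Theorem~\ref{T2.4} is contained in the following result.

\begin{theorem} \label{T5.3}
For each $n\geq 0$, the construction $N\mapsto C(N)$ is an equivalence from
the groupoid of $n$-dimensional opetopic sequences to the groupoid of
$n$-dimensional opetopic directed complexes. The sequence~$N$ is an opetope if
and only if $C(N)$ is reduced.
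\end{theorem}

\begin{proof}
An opetopic sequence~$N$ is a tower, and by Proposition~\ref{P4.4} the complex
$C(N)$ is opetopic, being reduced exactly when $N$~is an opetope. The
construction is fully faithful by Proposition~\ref{P4.3}, since the thin edges
are the thin basis elements.

Given an opetopic directed complex~$K$, Propositions \ref{P5.1} and~\ref{P5.2}
provide a tower~$N$ with $C(N)\cong K$. This tower satisfies the constellation
condition by Proposition~\ref{P4.2}. If we declare an edge to be thin when its
label is thin, then $N$~is an opetopic sequence by Proposition~\ref{P4.4}.
\end{proof}

The edges of the tree~$N_q$ obtained from~$K$ are the terms of the
chain~\eqref{E5.1}, and its vertices are the terms of~$x_{q+1}$. It is
therefore the network denoted $G_q^-(\langle K\rangle)$ in~\cite{S12}, so we
have also recovered Theorems 5.2 and~5.3 of that paper.

\end{document}
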